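\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
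\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Berger-type theorem for actions on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an indecomposable homogeneous submanifold of codimension at least two in a simply connected symmetric space of compact type is an orbit of a Hermann action, unless the ambient curvature generates a group which is transitive on its normal sphere. It follows that an indecomposable action of cohomogeneity at least two is orbit equivalent to a Hermann action as soon as its orbit space is locally reducible or has degenerate Ricci tensor on an open set. The hyperpolar case is a theorem of Kollross, for which we obtain a classification-free proof.
\end{abstract}

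\maketitle

\section{Introduction and Main Results}

Let $M$ be a simply connected Riemannian symmetric space of compact type. An isometric action of a compact connected Lie group on $M$ is \emph{hyperpolar} if it has a flat section, that is, a flat immersed submanifold which meets all orbits and always meets them at right angles. This happens exactly when the curvature tensor of $M$ vanishes on the normal spaces of the principal orbits \cite{hptt}, or equivalently when the orbit space is flat. The standard examples are the actions of cohomogeneity one and the \emph{Hermann actions}, which are the actions of symmetric subgroups of the isometry group.

Kollross \cite[Theorem~A]{k17} proved that every indecomposable hyperpolar action of cohomogeneity at least two is orbit equivalent to a Hermann action. His proof rests on the classification for irreducible $M$ in \cite{k02} and on Onishchik's list of transitive actions, and he asked whether classifications can be avoided. There are related results for foliations and for non-flat sections \cite{christ,kl,lytchak,wiesendorf}. All of them assume that sections exist.

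In this article we drop that assumption. Let $N\subseteq M$ be a homogeneous submanifold, let $\nu$ be its normal space at some point and let $P_\nu$ be the orthogonal projection onto $\nu$. The \emph{curvature group} of $N$ is the connected group $\Phi\subseteq\SO(\nu)$ whose Lie algebra is generated by the endomorphisms
\[
P_\nu\circ R(u,v)|_\nu,\qquad u,v\in\nu,
\]
where $R$ is the curvature tensor of $M$. The \emph{normal rank} of $N$ is the cohomogeneity of $\Phi$ on $\nu$. Thus, if $\dim\nu\ge2$, the normal rank is at least two unless $\Phi$ is transitive on the unit sphere. We call $N$ \emph{indecomposable} if it is not a product with respect to any splitting of $M$. Our main result is as follows.

\begin{maintheorem}\label{A}
An indecomposable homogeneous submanifold $N\subset M$ of normal rank $r\ge2$ is an orbit of a Hermann action of cohomogeneity $r$. More precisely, the identity component of the group of isometries preserving $N$ is a symmetric subgroup. Conversely, every orbit of a Hermann action of cohomogeneity $r$ has normal rank $r$.
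\end{maintheorem}

The hypothesis concerns a single normal space of a single orbit, which may be singular. It holds if $\nu$ is a Lie triple system of rank at least two. It also holds if $\dim\nu\ge2$ and one nonzero normal vector spans a flat plane with every other normal vector. Kollross's theorem is the case of a principal orbit with trivial $\Phi$. We use neither that theorem nor any classification, so his question has a positive answer. For actions we obtain the following trichotomy.

\begin{maintheorem}\label{B}
Let a compact connected Lie group act isometrically and indecomposably on $M$ with cohomogeneity at least two. Then exactly one of the following holds.
\begin{enumerate}
\item The action is orbit equivalent to a Hermann action.
\item The orbit space is an irreducible symmetric space $Q/U$ of rank at least two, where $Q$ is a simply connected simple compact Lie group and $U$ is trivial or a symmetric subgroup. Up to isometry and scaling of the factors, $M=Q^n\times Q$ or $M=Q^n\times Q/U$ with $n\ge0$, and the orbits are the fibres of the multiplication map $M\to Q/U$.
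\item The curvature group is transitive on the unit normal sphere at all points of an open dense subset of $M$.
\end{enumerate}
\end{maintheorem}

Let $M_{\rm pr}/H$ denote the manifold of principal orbits of an $H$-action, with the quotient metric. The next statement shows that flatness of this manifold can be replaced by much weaker conditions in Kollross's theorem.

\begin{maincorollary}\label{C}
For an action of $H$ as in Theorem~\ref{B}, the following are equivalent.
\begin{enumerate}
\item[(a)] The action is orbit equivalent to a Hermann action.
\item[(b)] The Ricci tensor of $M_{\rm pr}/H$ is degenerate on some nonempty open set.
\item[(c)] Some nonempty open subset of $M_{\rm pr}/H$ is a nontrivial Riemannian product.
\end{enumerate}
Moreover, the restricted holonomy group of $M_{\rm pr}/H$ is transitive on the unit sphere, except in cases {\rm(1)} and {\rm(2)} of Theorem~\ref{B}.
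\end{maincorollary}

This yields a splitting theorem for arbitrary actions; compare \cite{hl} and \cite[Theorem~B]{k17} for hyperpolar ones.

\begin{maincorollary}\label{D}
Every isometric action of a compact connected Lie group on $M$ has the same orbits as a product of actions on the factors of a splitting $M=M_0\times\dots\times M_k$, where $M_0$ may be a point, such that the following holds. The action on $M_0$ is hyperpolar. For $i\ge1$, the orbit space of $M_i$ is locally irreducible and has positive Ricci curvature on an open dense set.
\end{maincorollary}

These results are modelled on the holonomy theorem of Berger and Simons \cite{simons}, and on Olmos's rank rigidity theorem and normal holonomy conjecture for orbits in Euclidean space \cite{olmos94,or}. Groups generated by normal holonomy and ambient curvature were used by Br\"uck \cite{brueck}. For free actions, the Ricci curvature of the quotient was studied by Schwachh\"ofer and Tuschmann \cite{st}. A classification-free treatment of polar representations of cohomogeneity at least three was given by Eschenburg and Heintze \cite{eh}.

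The plan of the article is the following. Section~\ref{s:prelim} fixes the notation, and Section~\ref{s:group} describes the curvature group. In Section~\ref{s:lag} we construct a real form of a complex semisimple Lie algebra from a subspace which is Lagrangian for a family of symplectic forms. Theorem~\ref{A} is proved in Section~\ref{s:orbits}, Theorem~\ref{B} in Section~\ref{s:actions} and the corollaries in Section~\ref{s:quot}. The last two sections contain examples and open questions.

\section{Preliminaries}\label{s:prelim}

We write $M=G/K$, where $G$ is the universal cover of the identity component of the isometry group and $K$ is the isotropy group of a point $o$, which we are free to choose. Let $\fg=\fk\oplus\fp$ be the eigenspace decomposition of the Cartan involution $\sigma$. The metric comes from an inner product on $\fg$ which is invariant under $\Ad(G)$ and $\sigma$, and $R(u,v)=-\ad[u,v]$ on $\fp=T_oM$. The projection onto an ideal $\fb\subseteq\fg$ is denoted by $\pr_\fb$.

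All acting groups $H$ are closed connected subgroups of $G$, and a \emph{homogeneous submanifold} is an orbit of such a group. The normal space of $H\cdot o$ at $o$ is
\[
\nu=(\fh+\fk)^\perp\subseteq\fp .
\]
A point is \emph{regular} if its orbit has maximal dimension. A \emph{symmetric subgroup} is the identity component of the fixed point group of an involutive automorphism. An action is hyperpolar if and only if the normal space at a regular point is abelian, see \cite{hptt} or \cite[Proposition~2.3]{k17}. A change of the invariant metric changes the normal spaces by a map which is scalar on each simple ideal. Hence Hermann actions are hyperpolar for all invariant metrics.

Splittings $M=M_1\times M_2$ into factors of positive dimension correspond to decompositions of $\fg$ into two nonzero $\sigma$-invariant ideals. An action is \emph{decomposable} if it has the same orbits as a product action for some such splitting.

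\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $H\subseteq H'$ have the same cohomogeneity, they have the same orbits.
\item If $\fb\neq0,\fg$ is a $\sigma$-invariant ideal with $\pr_\fb\nu\subseteq\nu$, then $H\cdot o$ is decomposable.
\item If the $H$-action is indecomposable, so are the orbits through an open dense set of points.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the orbits agree on the dense set of points which are regular for both groups. So every continuous $H$-invariant function is $H'$-invariant.

Given a splitting $\fg=\fb\oplus\fb^\perp$, let $H'\supseteq H$ be the product of the two projections of $H$. Then $H'\cdot x$ is the product of the projections of $H\cdot x$, and the normal space of $H'\cdot o$ is $(\nu\cap\fb)\oplus(\nu\cap\fb^\perp)$. This gives (2). In (3), part (1) shows that $H\cdot x\neq H'\cdot x$ whenever $x$ is regular for $H'$, and there are only finitely many splittings.
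\end{proof}

\section{The Curvature Group}\label{s:group}

For $Z\in\fk$ put $Z_\nu=P_\nu\circ\ad Z|_\nu$. Then
\begin{equation}\label{e:Z}
\ip{Z_\nu u}{v}=\ip{Z}{[u,v]}\qquad(u,v\in\nu).
\end{equation}
In particular, $Z_\nu=0$ if $Z\perp[\nu,\nu]$. So the Lie algebra $\ff$ of $\Phi$ is generated by all $Z_\nu$, $Z\in\fk$. The next lemma uses the averaging argument of Simons \cite{simons}, as in Olmos's normal holonomy theorem \cite{olmos90}.

\begin{lemma}\label{l:simons}
The group $\Phi$ is the holonomy group of a simply connected symmetric space $Y$ of nonnegative curvature with tangent space $\nu$. Vectors which span a flat plane of $Y$ commute in $\fg$.
\end{lemma}

\begin{proof}
The algebraic curvature tensor $S(u,v,x,y)=\ip{[u,v]}{[x,y]}$ is a positive semidefinite form on $\Lambda^2\nu=\mathfrak{so}(\nu)$. By \eqref{e:Z}, its kernel is the orthogonal complement of $\{Z_\nu\mid Z\in\fk\}$. Let $\bar S$ be its average over the closure $\bar\Phi$. The orthogonal complement of the kernel of $\bar S$ is spanned by the $\bar\Phi$-conjugates of the $Z_\nu$. This span is an ideal of $\ff$ containing the generators, so it equals $\ff$.

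Thus $\bar S$ is an $\ff$-invariant curvature tensor whose curvature operator has image $\ff$. By Cartan's construction it is the curvature tensor of a symmetric space with holonomy algebra $\ff$. The last claim follows from $\bar S(u,v,u,v)=\int_{\bar\Phi}|[\phi u,\phi v]|^2\,d\phi$.
\end{proof}

We call the tangent spaces $\fa\subseteq\nu$ of the maximal flats of $Y$ \emph{Cartan subspaces}. They are abelian in $\fg$, they are conjugate under $\Phi$, they cover $\nu$, and their dimension is the normal rank. The restricted root decomposition of $Y$, see \cite{helgason}, has the following properties.
\begin{enumerate}
\item[(C1)] We have $\nu=\fa\oplus\bigoplus_\beta\nu_\beta$, where $\beta$ runs over the positive roots of $Y$. For $w\in\nu_\beta$, the space $\ker\beta+\R w$ lies in a Cartan subspace. The reflection of $\fa$ in $\ker\beta$ is induced by an element of $\Phi$.
\item[(C2)] There is a basis of $\ff$ each of whose elements annihilates a hyperplane of $\fa$.
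\end{enumerate}
By analyticity we also have:
\begin{enumerate}
\item[(C3)] The spaces $\phi\fa$, for $\phi$ in any nonempty open subset of $\Phi$, span $\nu$.
\end{enumerate}

\begin{lemma}\label{l:compare}
Let $\Psi\subseteq\SO(\nu)$ be a compact group. Assume that, for a dense set of $u\in\nu$, every $v\in\nu$ normal to $\Psi u$ at $u$ commutes with $u$. Then each $\Phi$-orbit is contained in a $\Psi$-orbit.
\end{lemma}

\begin{proof}
A $\Psi$-invariant polynomial $f$ satisfies $[u,\operatorname{grad}f(u)]=0$ for all $u$. By \eqref{e:Z} it is annihilated by all $Z_\nu$, so it is $\Phi$-invariant. These polynomials separate the $\Psi$-orbits.
\end{proof}

\begin{lemma}\label{l:converse}
The normal rank of each orbit of a hyperpolar action equals the cohomogeneity.
\end{lemma}

\begin{proof}
Let $\Psi$ be the identity component of the image of the slice representation. Its Lie algebra consists of the $Z_\nu$ with $Z\in\fh\cap\fk$, so $\Psi\subseteq\Phi$. The normal spaces of the principal $\Psi$-orbits are tangent spaces of sections \cite{pt}, and hence abelian. By Lemma~\ref{l:compare}, $\Phi$ and $\Psi$ have the same orbits. The slice representation has the same cohomogeneity as the action.
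\end{proof}

\section{Lagrangian Subspaces and Real Forms}\label{s:lag}

Let $\fa\subseteq\fg$ be any abelian subalgebra. Let $\fg_0$ be its centralizer, let $\fm=\fg_0^\perp$ and let $\pi\colon\fg\to\fm$ be the orthogonal projection. We extend the inner product complex bilinearly to $\fg^\C$ and write $\bar X$ for conjugation with respect to $\fg$. The space $\fm^\C$ is the sum of the root spaces
\[
\fg_\alpha=\{X\mid[\eta,X]=i\alpha(\eta)X\text{ for all }\eta\in\fa\},\qquad 0\ne\alpha\in\fa^*.
\]
An element of $\fa$ is \emph{regular} if no root vanishes on it.

We group the roots by direction. For an open ray $\rho\subset\fa^*$ starting at $0$ and the line $\ell$ containing it, put
\[
E_\rho=\bigoplus_{\alpha\in\rho}\fg_\alpha,\qquad
\fm_\ell=\fg\cap(E_\rho\oplus E_{-\rho}),\qquad
V^\ell=\bigoplus_{\rho'\not\subset\ell}E_{\rho'} .
\]
If $\rho,\rho'$ lie in different lines $\ell,\ell'$, then the roots occurring in $[E_\rho,E_{\rho'}]$ lie in the open sector $\rho+\rho'$. The four sectors $\pm\rho\pm\rho'$ are disjoint from each other and from $\ell$ and $\ell'$. In particular,
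\begin{equation}\label{e:third}
[\fm_\ell,\fm_{\ell'}]\subseteq\bigoplus_{\ell''\ne\ell,\ell'}\fm_{\ell''}\qquad(\ell\ne\ell').
\end{equation}

The \emph{$\fa$-rank} of an ideal $\fb$ is $\dim\pr_\fb\fa$, which is the dimension of the span of its roots. We decompose $\fg$ into \emph{blocks},
\[
\fg=\fb_0\oplus\bigoplus_\ell\fb_\ell\oplus\fb_{\ge2}.
\]
Here $\fb_0$ and $\fb_{\ge2}$ are the sums of the simple ideals of $\fa$-rank zero and at least two, and $\fb_\ell$ is the sum of those whose roots span $\ell$. The centralizer $\fz^\ell=\fg_0^\C\oplus\fm_\ell^\C$ of the hyperplane $\ker\ell\subset\fa$ normalizes its complement $V^\ell$. Hence the subalgebra generated by $V^\ell$ is an ideal. It follows that
\begin{equation}\label{e:gen}
\text{$V^\ell$ has centralizer $(\fb_0\oplus\fb_\ell)^\C$ and generates the complementary ideal.}
\end{equation}

For $\eta\in\fa$ consider the Kirillov--Kostant--Souriau form
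\[
\omega_\eta(X,Y)=\ip{\eta}{[X,Y]}=\ip{[\eta,X]}{Y}.
\]
It depends only on $\pi X$ and $\pi Y$, and it is symplectic on $\fm$ if $\eta$ is regular.

\begin{definition}
A subspace $\Lambda\subseteq\fm$ is \emph{graded} if it is the sum of the spaces $\Lambda_\ell=\Lambda\cap\fm_\ell$. It is \emph{Lagrangian} if $2\dim\Lambda=\dim\fm$ and $\omega_\eta$ vanishes on $\Lambda$ for all $\eta\in\fa$. A Lagrangian subspace is \emph{integrable} if $[\Lambda_\ell,\Lambda_{\ell'}]\subseteq\Lambda$ whenever $\ell\ne\ell'$.
\end{definition}

For a Lagrangian subspace $\Lambda$ we put
\[
\fr_\rho=\{X\in E_\rho\mid X+\bar X\in\Lambda\},\qquad V^\ell_\R=\bigoplus_{\rho\not\subset\ell}\fr_\rho .
\]
Note that $\fr_{-\rho}=\overline{\fr_\rho}$.

\begin{lemma}\label{l:graded}
\begin{enumerate}
\item If $\Pi\subseteq\fm$ is a subspace such that $[\eta,\Pi]$ is the same for all regular $\eta$, then $\Pi$ is graded.
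\item If $\Lambda$ is Lagrangian, then it is graded and $E_\rho=\fr_\rho\oplus i\fr_\rho$.
\item If $\Lambda$ is integrable, then $[\fr_\rho,V^\ell_\R]\subseteq V^\ell_\R$ for $\rho\subset\ell$, and $\Lambda$ is the sum of its intersections with the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For regular $\eta,\eta_0$, the operator $(\ad\eta_0)^{-1}\ad\eta$ on $\fm$ preserves $\Pi$. It acts on $\fm_{\R\alpha}$ as the scalar $\alpha(\eta)/\alpha(\eta_0)$. These scalars separate the lines.

(2) For regular $\eta$, the space $[\eta,\Lambda]$ is the orthogonal complement of $\Lambda$ in $\fm$. So $\Lambda$ is graded, and each $\Lambda_\ell$ has half the dimension of $\fm_\ell$. Suppose that $X=\sum X_\alpha$ and $iX$ both lie in $\fr_\rho$. Then
\[
0=\omega_\eta(X+\bar X,iX-i\bar X)=2\sum_{\alpha\in\rho}\alpha(\eta)\ip{X_\alpha}{\bar X_\alpha}.
\]
Taking $\eta$ positive on $\rho$ gives $X=0$.

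(3) Let $X\in\fr_\rho$ and $Y\in\fr_{\rho'}$ with $\rho'\not\subset\ell$. Then $[X,Y]$ is the component of $[X+\bar X,Y+\bar Y]\in\Lambda$ in the sector $\rho+\rho'$. Since $\Lambda$ is graded, the $E_{\rho''}$-component of any of its elements lies in $\fr_{\rho''}$. This proves the first claim.

By \eqref{e:gen}, $E_\rho\cap\fb_\ell^\C$ consists of the $X\in E_\rho$ with $[X,V^\ell_\R]=0$. By the first claim, this condition passes to the real and imaginary parts of $X$ with respect to $\fr_\rho$. Hence $\Lambda\cap\fb_\ell$ has half the dimension of $\fm\cap\fb_\ell$ and is Lagrangian there. The $\fb_\ell$-component of an element of $\Lambda$ is $\omega_\eta$-orthogonal to $\Lambda\cap\fb_\ell$, so it lies in $\Lambda$. The $\fb_0$-component is zero, and the claim follows.
\end{proof}

The next two propositions are in the spirit of Steinberg's presentation of Chevalley groups and of Yamaguchi's rigidity theorem for flag manifolds \cite{yamaguchi}. Their proofs are elementary.

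\begin{proposition}\label{p:real}
Assume $\fg=\fb_{\ge2}$ and let $\Lambda$ be integrable. Then the $\fr_\rho$ generate a real form $\fr$ of $\fg^\C$. For every line $\ell$, it is already generated by $V^\ell_\R$. The subalgebra $\fl=\fr\cap\fg$ is the fixed point algebra of an involution of $\fg$, and $\fl\perp\fa$.
\end{proposition}

\begin{proof}
For a line $\ell\supset\rho$, consider the real Lie algebra
\[
\fe^\ell=\{Z\in\fz^\ell\mid[Z,V^\ell_\R]\subseteq V^\ell_\R\}.
\]
It contains $\fr_{\pm\rho}$ by Lemma~\ref{l:graded}. Since $\fz^\ell$ acts faithfully on $V^\ell$ by \eqref{e:gen}, we have $\fe^\ell\cap i\fe^\ell=0$. Therefore $\fe^\ell\cap E_{\pm\rho}=\fr_{\pm\rho}$.

Write $Z\in\fe^\ell$ as $Z_0+Z_++Z_-$ with $Z_0\in\fg_0^\C$ and $Z_\pm\in E_{\pm\rho}$. For $Y\in\fr_{\rho'}$ with $\rho'\not\subset\ell$, the brackets $[Z_0,Y]$, $[Z_+,Y]$ and $[Z_-,Y]$ belong to disjoint sets of rays. So each lies in $V^\ell_\R$, and $Z_0,Z_\pm\in\fe^\ell$. In particular, $Z_0$ normalizes all $\fr_{\rho'}$, including $\fr_{\pm\rho}=\fe^\ell\cap E_{\pm\rho}$. Thus
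\[
\fe^\ell=\fr_0\oplus\fr_\rho\oplus\fr_{-\rho},\qquad\text{where }\ \fr_0=\{Z\in\fg_0^\C\mid[Z,\fr_{\rho'}]\subseteq\fr_{\rho'}\text{ for all }\rho'\}.
\]
Put $\fr_*=\bigoplus_\rho\fr_\rho$ and $\fr=\fr_0\oplus\fr_*$. By the above and Lemma~\ref{l:graded}(3), $\fr$ is a real subalgebra with $\fr\cap i\fr=0$. By \eqref{e:gen}, the subalgebra generated by $V^\ell_\R$ spans $\fg^\C$ over $\C$. So this subalgebra equals $\fr$, and $\fr$ is a real form.

Since $\bar\fr=\fr$, we have $\fr=\fl\oplus i\fq$ with $\fq=i\fr\cap\fg$. Then $\fg=\fl\oplus\fq$ is the eigenspace decomposition of an involution.

Finally, $\fr_*+[\fr_*,\fr_*]$ is normalized by $\fr_0$ and $\fr_*$, so it equals $\fr$. For $\eta\in\fa$, the function $\operatorname{Re}\ip{\eta}{\cdot}$ vanishes on $\fr_*$, and on $[\fr_\rho,\fr_{\rho'}]$ if $\rho'\ne-\rho$. For $X,Y\in\fr_\rho$ we have
\[
2\operatorname{Re}\ip{\eta}{[X,\bar Y]}=\omega_\eta(X+\bar X,Y+\bar Y)=0 .
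\]
So the function vanishes on $\fr$, which gives $\fl\perp\fa$.
\end{proof}

For a smooth map $g\colon P\to G$, the form $\theta=g^{-1}dg$ satisfies the Maurer--Cartan equation
\begin{equation}\label{e:mc}
\theta([X,Y])=X\theta(Y)-Y\theta(X)+[\theta(X),\theta(Y)].
\end{equation}

\begin{proposition}\label{p:frame}
Assume that $P$ is connected and that $\Lambda(t)=\pi\theta(T_tP)$ is Lagrangian for all $t\in P$. Then each $\Lambda(t)$ is integrable. If $\fg=\fb_{\ge2}$ and $\fr(t)$ is the associated real form, then $\Ad(g(t))\fr(t)$ does not depend on $t$.
\end{proposition}

\begin{proof}
The spaces $\Lambda(t)$ and $\Lambda_\ell(t)$ form smooth vector bundles. Let $x$ and $y$ be sections of $\Lambda_\ell$ and $\Lambda_{\ell'}$, where $\ell\ne\ell'$. Choose vector fields with $\theta(X)=x_0+x$ and $\theta(Y)=y_0+y$, where $x_0,y_0$ take values in $\fg_0$. Applying $\pi$ to \eqref{e:mc} gives
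\[
(Xy+[x_0,y])-(Yx+[y_0,x])+[x,y]\in\Lambda .
\]
By \eqref{e:third}, the three terms lie in $\fm_{\ell'}$, in $\fm_\ell$ and in the sum of the remaining $\fm_{\ell''}$. Hence each of them lies in $\Lambda$. The third term gives integrability.

The first term shows that $X+\ad x_0$ preserves the sections of $\fr_{\rho'}$ for $\rho'\not\subset\ell$. By Lemma~\ref{l:graded}(3), the derivation $X+\ad\theta(X)$ therefore preserves the sections of $V^\ell_\R$. If $\fg=\fb_{\ge2}$, the iterated brackets of these sections span the bundle $\fr$, whose sections are thus preserved too. The vector fields $X$ of this kind, for all $\ell$, span $TP$. Since
\[
X(\Ad(g)s)=\Ad(g)(Xs+[\theta(X),s])
\]
for every section $s$, the space $\Ad(g)\fr$ is constant.
\end{proof}

\section{Orbits of Higher Normal Rank}\label{s:orbits}

Let $N=H\cdot o$ have normal rank $r\ge2$. For $\eta\in\nu$, let $\pi_\eta$ be the orthogonal projection onto $\fm^\eta=[\eta,\fg]$ and put
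\[
\fk^\eta=\{Z\in\fk\mid[Z,\eta]\in\nu\},\qquad\Lambda^\eta=\pi_\eta(\fh+\fk^\eta).
\]
For a Cartan subspace $\fa$ we use the notation of Section~\ref{s:lag} and put
\[
\fk^\fa=\{Z\in\fk\mid[Z,\fa]\subseteq\nu\},\qquad\Lambda^\fa=\pi(\fh+\fk^\fa).
\]

\begin{lemma}\label{l:lag}
The space $\Lambda^\eta$ is $\omega_\eta$-isotropic and has half the dimension of $\fm^\eta$. If $\eta\in\fa$ is regular, then $\Lambda^\eta=\Lambda^\fa$. In particular, $\Lambda^\fa$ is Lagrangian.
\end{lemma}

\begin{proof}
The form $\omega_\eta$ vanishes on $\fh$ and on $\fk$, because $\eta$ is orthogonal to these subalgebras. It vanishes on $\fk^\eta\times\fh$, because $[\eta,\fk^\eta]\subseteq\nu\perp\fh$. So $\Lambda^\eta$ is isotropic.

The map $\ad\eta$ interchanges $\fm^\eta\cap\fk$ and $\fm^\eta\cap\fp$ bijectively. The projection of $\fh$ to $\fm^\eta\cap\fp$ is the orthogonal complement of $\nu\cap\fm^\eta$ in that space. On the other hand, $\Lambda^\eta\cap\fk$ contains $\fk^\eta\cap\fm^\eta$, which has the same dimension as $\nu\cap\fm^\eta$. Hence $\dim\Lambda^\eta\ge\dim(\fm^\eta\cap\fp)$, and equality holds since $\Lambda^\eta$ is isotropic.

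Now let $\eta\in\fa$ be regular, $Z\in\fk^\eta$ and $\zeta\in\fa$. We have $[\phi\eta,\phi\zeta]=0$ for all $\phi\in\Phi$. Differentiating gives $[Z_\nu\eta,\zeta]+[\eta,Z_\nu\zeta]=0$. The same identity holds with $\ad Z$ in place of $Z_\nu$, and $Z_\nu\eta=[Z,\eta]$. So $w=[Z,\zeta]-Z_\nu\zeta$ commutes with $\eta$, that is, $w\in\fg_0$. Thus $w$ is orthogonal to $[Z,\zeta]\in\fm$. It is also orthogonal to $\nu$ by the definition of $Z_\nu$. Therefore $w=0$, and $\fk^\eta=\fk^\fa$.
\end{proof}

Fix a Cartan subspace $\fa$ and consider the analytic map
\[
F\colon K\times\Phi\to\operatorname{Hom}(\fa,\fp),\qquad F(k,\phi)=\Ad(k^{-1})\circ\phi|_\fa .
\]
Its rank at $(k,\phi)$ does not depend on $k$. We call $\phi\fa$ \emph{generic} if this rank, and the rank of $\pr_\fb\circ\phi|_\fa$ for each ideal $\fb$, take their maximal values at $\phi$. This holds for an open dense set of $\phi$, and the notion does not depend on the initial choice of $\fa$. All generic Cartan subspaces define the same blocks, since the blocks are determined by the $\fa$-ranks of the ideals. The blocks are $\sigma$-invariant, because $\sigma\fg_\alpha=\fg_{-\alpha}$.

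\begin{proposition}\label{p:generic}
Let $\fa$ be generic. Then $\Lambda^\fa$ is integrable, and $\pr_\fb\fa\perp[\fh,\fh]$ for each block $\fb$. If $\fb=\fb_{\ge2}\ne0$, then $\pr_\fb\fh$ is contained in the symmetric subalgebra $\fl(\fa)\subset\fb$ which Proposition~\ref{p:real} associates with $\Lambda^\fa\cap\fb$. In particular, $\pr_\fb\fa\subseteq\nu$ in this case.
\end{proposition}

\begin{proof}
By the constant rank theorem, a small connected neighbourhood $S$ of $(e,e)$ in its level set under $F$ is a manifold. Its tangent space at $(e,e)$ consists of the pairs $(Z,D)\in\fk\times\ff$ with $\ad Z=D$ on $\fa$. This space projects onto $\fk^\fa$, because for $Z\in\fk^\fa$ we may take $D=Z_\nu$.

On $P=H\times S$ define $g(h,k,\phi)=hk$. Then
\[
\theta=\Ad(k^{-1})(h^{-1}dh)+k^{-1}dk .
\]
Since $\Ad(k)\fa=\phi\fa\subseteq\nu$, the form $\theta$ takes values in $\fa^\perp$. By \eqref{e:mc}, all $\omega_\eta$ with $\eta\in\fa$ vanish on $\Lambda(t)=\pi\theta(T_tP)$. This space does not depend on $h$, and at $(e,e,e)$ it equals $\Lambda^\fa$. After shrinking $S$, it is therefore Lagrangian for all $t$. By Proposition~\ref{p:frame} it is integrable.

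By Lemma~\ref{l:graded}(3), $\pi\pr_\fb\fh\subseteq\Lambda^\fa$ for each block $\fb$. Hence, for $\eta\in\fa$ and $X,Y\in\fh$,
\[
\ip{\pr_\fb\eta}{[X,Y]}=\omega_\eta(\pr_\fb X,\pr_\fb Y)=0 .
\]

Let $\fb=\fb_{\ge2}$. The space $\pr_\fb\Lambda(t)=\Lambda(t)\cap\fb$ is Lagrangian in $\fb$ with respect to $\pr_\fb\fa$. So Proposition~\ref{p:frame} applies to the component of $g$ in the factor of $G$ with Lie algebra $\fb$. Restricting to $H\times\{(e,e)\}$, we see that $H$ normalizes the real form of $\fb^\C$ belonging to $\Lambda^\fa\cap\fb$. A real form of a semisimple Lie algebra is its own normalizer, so $\pr_\fb\fh\subseteq\fl(\fa)$. Since $\fl(\fa)\perp\pr_\fb\fa$ and $\pr_\fb\fa\subseteq\fp$, we get $\pr_\fb\fa\subseteq\nu$.
\end{proof}

\begin{lemma}\label{l:oneblock}
If $N$ is indecomposable, then $\fg=\fb_{\ge2}$.
\end{lemma}

\begin{proof}
By (C3) and Proposition~\ref{p:generic}, we have $\pr_{\fb_0}\nu=0$ and $\pr_{\fb_{\ge2}}\nu\subseteq\nu$. Assume $\fg\ne\fb_{\ge2}$. Lemma~\ref{l:basic}(2) then shows that $\fg$ is a sum of blocks of $\fa$-rank one, where $\fa$ is generic. As $r\ge2$, there are at least two of them. Let $\fb=\fb_\ell\neq0$ be one, so that the kernel of $\pr_\fb$ on $\fa$ is $\ker\ell$.

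We first show that $\dim\pr_\fb\nu\ge2$. Otherwise $\pr_\fb\nu=\pr_\fb\fa$ is a line. By Lemma~\ref{l:basic}(2) this line is not contained in $\nu$, so $\nu\cap\fb=0$. This means that $H$ is transitive on the factor $M_\fb$ of $M$ belonging to $\fb$. Then $M_\fb$ fibres, with connected fibres, over the torus $M_\fb/[H,H]$. Since $M_\fb$ is simply connected, $[H,H]$ is transitive on it. This contradicts $\pr_\fb\fa\perp[\fh,\fh]$.

Next, $\pr_\fb(\ker\beta)=0$ for some root $\beta$ of the space $Y$ from Lemma~\ref{l:simons}. Otherwise $\pr_\fb(\ker\beta)=\pr_\fb\fa$ for all $\beta$. The image of any Cartan subspace under $\pr_\fb$ has dimension at most one. So (C1) would give $\pr_\fb\nu_\beta\subseteq\pr_\fb\fa$ for all $\beta$, and hence $\dim\pr_\fb\nu=1$.

The same applies to every generic Cartan subspace. Thus the finitely many closed analytic sets $\{\phi\in\Phi\mid\pr_\fb\phi(\ker\beta)=0\}$ cover $\Phi$, and one of them is all of $\Phi$. For this root $\beta$ we have $\ell=\R\beta$, and $\ker\beta$ is invariant under the Weyl group of $Y$.

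The lines $\ell$ of the nonzero blocks are therefore distinct root lines of $Y$, each invariant under all root reflections. Hence they are pairwise orthogonal. So the number of these blocks is at most $r$, which forces $\fa=\bigoplus_\ell\pr_{\fb_\ell}\fa$. This holds for all generic $\fa$, and (C3) gives $\pr_\fb\nu\subseteq\nu$. This contradicts Lemma~\ref{l:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The converse statement follows from Lemma~\ref{l:converse}. Now let $N$ be indecomposable of normal rank $r\ge2$, and let $H$ be the identity component of its stabilizer in $G$. By Lemma~\ref{l:oneblock} and Proposition~\ref{p:generic}, each generic $\fa$ determines a symmetric subalgebra $\fl(\fa)\subset\fg$ with $\fh\subseteq\fl(\fa)\perp\fa$.

We claim that $\fl(\fa)=\fl(\fa')$ if the generic Cartan subspaces $\fa$ and $\fa'$ have a common hyperplane. Write this hyperplane as $\ker\ell$ with $\ell\subset\fa^*$. Choose $\xi$ in it such that every root of $\fa$ or of $\fa'$ which vanishes at $\xi$ vanishes on the whole hyperplane. Then $\fm^\xi=\bigoplus_{\ell'\ne\ell}\fm_{\ell'}$, and
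\[
\Lambda^\xi\supseteq\pi_\xi\Lambda^\fa=\bigoplus_{\ell'\ne\ell}\Lambda^\fa_{\ell'} .
\]
Equality holds by Lemma~\ref{l:lag}. Consequently $V^\ell_\R$ is the sum of the projections of $\Lambda^\xi$ to the positive and to the negative spectral subspace of $-i\ad\xi$. This description involves only $\xi$, and it applies to $\fa'$ as well. Since $V^\ell_\R$ generates the real form, the claim follows.

Fix a generic $\fa$, put $\fl=\fl(\fa)$, and let $D_1,\dots,D_m$ be a basis of $\ff$ as in (C2). Put $\phi_j=\exp(t_1D_1)\cdots\exp(t_jD_j)$. For small $t_1,\dots,t_m$ all $\phi_j\fa$ are generic, and consecutive ones have a common hyperplane. The elements $\phi_m$ fill a neighbourhood of $e$ in $\Phi$. So $\fl\perp\phi\fa$ for all $\phi$ near $e$, and $\fl\perp\nu$ by (C3).

Let $L\supseteq H$ be the symmetric subgroup with Lie algebra $\fl$. Then $L\cdot o$ has normal space $\nu$, so $L\cdot o=N$ and $L=H$. The cohomogeneity of $L$ is $r$ by Lemma~\ref{l:converse}.
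\end{proof}

Kollross's theorem follows at once. An indecomposable hyperpolar action of cohomogeneity $r\ge2$ has an indecomposable principal orbit by Lemma~\ref{l:basic}(3), and this orbit has normal rank $r$. By Theorem~\ref{A}, the group lies in a symmetric subgroup of the same cohomogeneity, and Lemma~\ref{l:basic}(1) applies.

\section{Actions of Higher Normal Rank}\label{s:actions}

In this section we prove that one of the three cases of Theorem~\ref{B} occurs. That they exclude each other is shown in Section~\ref{s:quot}.

The set of regular points at which $\Phi$ is transitive on the unit sphere is open. Indeed, transitivity means that finitely many iterated brackets of the generators of $\ff$, applied to a unit vector $u$, span $u^\perp$. Assume that (3) fails. By Lemma~\ref{l:basic}(3), there is then a nonempty open set $O$ of regular points whose orbits are indecomposable and have normal rank at least two. We may assume that $O$ is invariant under the identity component $C$ of the centralizer of $H$ in $G$.

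By Theorem~\ref{A}, for each $x\in O$ there is a symmetric subgroup $L_x\supseteq H$ of cohomogeneity at least two with $L_x\cdot x=H\cdot x$. This property and the desired description of the orbits do not involve the metric. From now on we use the negative of the Killing form, so that all automorphisms of $\fg$ are orthogonal.

\subsection{Choice of a base point}

The involutions defining the $L_x$ lie in the compact group of automorphisms of $\fg$ which fix $\fh$ pointwise. Its identity component is $\Ad(C)$. Nearby involutions in a compact Lie group are conjugate under the identity component, so the $L_x$ fall into finitely many $C$-conjugacy classes.

It follows that $O$ is covered by finitely many sets $C\cdot\Sigma$. Here $\Sigma$ is an orbit type stratum of one of the groups $L=L_x$, consisting of $L$-orbits of the same dimension as the regular $H$-orbits. By Sard's theorem and $C$-equivariance, one of the maps $C\times\Sigma\to M$ is a submersion at a point $(e,o)$ with $o\in O\cap\Sigma$. We take $o$ as base point. Then $L\cdot o=H\cdot o$, that is,
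\begin{equation}\label{e:trans}
\fl=\fh+(\fl\cap\fk).
\end{equation}

Let $\tau$ be the involution defining $L$, with eigenspace decomposition $\fg=\fl\oplus\fq$. Then $\nu=\fq\cap\fp$ is a Lie triple system. Let $\fa$ be a maximal abelian subspace of $\nu$. We have $\dim\fa\ge2$ by Lemma~\ref{l:converse}, and $\nu=\fa\oplus\nu'$ with $\nu'=\nu\cap\fm$. If $\nu'=0$, then $L$ and $H$ both have cohomogeneity $\dim\nu$, and we are in case (1) by Lemma~\ref{l:basic}(1). So assume $\nu'\ne0$.

The space $T_o\Sigma\cap\nu$ consists of the vectors in $\nu$ fixed by $L_o$. Since $[\nu,\nu]\subseteq\fl\cap\fk$, such vectors commute with $\nu$ by \eqref{e:Z}, and so they lie in $\fa$. The Lie algebra $\fc$ of $C$ is $\tau$-invariant, and $\fc\cap\fl\perp\nu$. Hence the submersion property implies that
\begin{equation}\label{e:onto}
\text{the orthogonal projection }\ \fc\cap\fq\to\nu'\ \text{ is surjective.}
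\end{equation}

Since $L\cdot o$ is indecomposable, the group generated by $\sigma$ and $\tau$ permutes the simple ideals of $\fg$ transitively. For a common eigenvector of $\sigma$ and $\tau$, the set of simple ideals in which it has a nonzero component is invariant under this group. Therefore
\begin{equation}\label{e:inj}
\text{$\nu$ and $\fl\cap\fk$ each project injectively to every simple ideal.}
\end{equation}
In particular, $\fg=\fb_{\ge2}$ with respect to $\fa$.

\subsection{Two complementary ideals}

\begin{lemma}\label{l:ideals}
There is a decomposition $\fg=\fg_A\oplus\fg_B$ into $\tau$-invariant ideals with $\fh\subseteq\fg_A$ and $\fg_B\ne0$.
\end{lemma}

\begin{proof}
The projection $\pi$ commutes with $\sigma$ and $\tau$. Put
\[
\Pi=\pi(\fh)\subseteq\fl\cap\fm,\qquad\Xi=\pi(\fc\cap\fq)\subseteq\fq\cap\fm .
\]
For regular $\eta\in\fa$, the map $\ad\eta$ interchanges $\fl\cap\fm$ and $\fq\cap\fm$, and it maps $\fl\cap\fk\cap\fm$ bijectively onto $\nu'$. So \eqref{e:trans} and \eqref{e:onto} give
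\[
\dim\Pi\ge\tfrac12\dim\fm-\dim\nu',\qquad\dim\Xi\ge\dim\nu'>0 .
\]
Since $[\fh,\fc]=0$, we have $\omega_\eta(\Pi,\Xi)=0$. Comparing dimensions, we obtain orthogonal decompositions
\begin{equation}\label{e:four}
\fl\cap\fm=\Pi\oplus[\eta,\Xi],\qquad\fq\cap\fm=[\eta,\Pi]\oplus\Xi
\end{equation}
for all regular $\eta$. By Lemma~\ref{l:graded}(1), $\Pi$ and $\Xi$ are graded. Let $A_\ell$ and $B_\ell$ be the $\ad\fa$-modules generated by $\Pi_\ell$ and $\Xi_\ell$. Then $A_\ell+B_\ell=\fm_\ell$.

Let $x\in\Pi_\ell$ and $y\in\Xi_{\ell'}$ with $\ell\ne\ell'$. There are $x_0,y_0\in\fg_0$ with $x_0+x\in\fh$ and $y_0+y\in\fc$. These two elements commute, so $[x,y]=0$ by \eqref{e:third}. Applying elements of $\ker\ell'$ and of $\ker\ell$ to this equation gives
\begin{equation}\label{e:comm}
[A_\ell,B_{\ell'}]=0\qquad(\ell\ne\ell').
\end{equation}
Thus $A_\ell\cap B_\ell$ centralizes $V^\ell$, and it is zero by \eqref{e:gen}. Now \eqref{e:four} shows that the spaces $A=\bigoplus A_\ell$ and $B=\bigoplus B_\ell$ are
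\[
A=\Pi\oplus[\eta,\Pi],\qquad B=\Xi\oplus[\eta,\Xi].
\]
They are $\tau$-invariant and orthogonal, and $\fm=A\oplus B$.

For distinct lines $\ell,\ell',\ell''$ we have $\ip{[A_\ell,A_{\ell'}]}{B_{\ell''}}=0$ by \eqref{e:comm}. Together with \eqref{e:third}, this gives $[A_\ell,A_{\ell'}]\subseteq\bigoplus_{\ell''\ne\ell}A_{\ell''}$. The same holds for $B$. By \eqref{e:comm} and the Jacobi identity, $[A_\ell,B_\ell]$ therefore centralizes $A_{\ell'}$ and $B_{\ell'}$ for all $\ell'\neq\ell$. So it vanishes by \eqref{e:gen}, and $[A,B]=0$. Since $\fm$ generates $\fg$, the subalgebras $\fg_A$ and $\fg_B$ generated by $A$ and $B$ are complementary ideals.

Let $X\in\fh$ have $\fg_B$-component $X_B$. Then $\pi X_B=0$, so $X_B$ commutes with $\fa$. It also commutes with $\fc$, because $X$ does. Hence it commutes with $\Xi$, with $B$ and with $\fg_B$. Thus $X_B=0$.
\end{proof}

\subsection{Identification of the action}

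Let $L_A$ be the connected subgroup with Lie algebra $\fl\cap\fg_A$. Then $H\subseteq L_A\subseteq L$, so $L_A\cdot o=H\cdot o$. By \eqref{e:trans} and Lemma~\ref{l:ideals}, $\fl\cap\fk$ projects onto $\fl\cap\fg_B$. By \eqref{e:inj}, the simple ideals of $\fg_B$ therefore form a single $\tau$-orbit.

Start with a simple ideal $\fs_1\subseteq\fg_B$ and apply $\sigma,\tau,\sigma,\dots$ alternately, as long as new ideals appear. This gives ideals $\fs_1,\dots,\fs_m$. We use these maps to identify them with the Lie algebra of one simply connected simple group $Q$; compare the description of Hermann actions in \cite[Section~5]{k17}. There are two cases.

If $\tau\fs_1=\fs_1$, the sequence contains all simple ideals. The last one is preserved by $\sigma$ if $m$ is odd, and by $\tau$ if $m$ is even. Let $U\subset Q$ be the corresponding symmetric subgroup. Then either $M=Q^n\times Q/U$ and $L_A=Q^n$, or $M=Q^n\times Q$ and $L_A=Q^n\times U$.

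If $\tau\fs_1\ne\fs_1$, then $\dim(\fl\cap\fk)\ge\dim Q$. By \eqref{e:inj}, $\fl\cap\fk$ projects onto every simple ideal. If $\sigma$ or $\tau$ preserved a simple ideal, it would be the identity on it, which contradicts \eqref{e:inj} for $\nu$. So the sequence again contains all simple ideals, and $\tau\fs_m=\fs_1$. Thus $M=Q^n\times Q$ and $L_A=Q^n$. In this case let $U$ be trivial.

In both cases $Q^n$ acts by
\[
(h_1,\dots,h_n)\cdot(x_1,\dots,x_{n+1})=(x_1h_1^{-1},\,h_1x_2h_2^{-1},\,\dots,\,h_nx_{n+1}),
\]
and the factor $U$, if present, acts on $x_{n+1}$ from the right. The $L_A$-orbits are the fibres of the multiplication map $M\to Q/U$. They all have the dimension of $H\cdot o$, so they are the $H$-orbits by Lemma~\ref{l:basic}(1). For every invariant metric on $M$, the quotient metric is invariant under the group with Lie algebra $\fg_B$, and hence symmetric. Finally, $Q/U$ has rank at least $\dim\fa\ge2$ by \eqref{e:inj}. So we are in case (2).

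\section{The Geometry of the Orbit Space}\label{s:quot}

Let $o$ lie on a principal orbit, and identify $\nu$ with the tangent space of $M_{\rm pr}/H$. By O'Neill's formula, the sectional curvature of the plane spanned by orthonormal $u,v\in\nu$ is $|[u,v]|^2+3|\mathcal A_uv|^2$. The vertical vector $\mathcal A_uv$ is determined by
\[
\ip{\mathcal A_uv}{X\cdot o}=\pm\ip{X}{[u,v]}\qquad(X\in\fh).
\]
So the sectional curvature is nonnegative, and it vanishes if and only if $[u,v]=0$. This has two consequences.
\begin{enumerate}
\item[(O1)] If $\operatorname{Ric}(u,u)=0$, then $[u,\nu]=0$, and so $\Phi$ fixes $u$.
\item[(O2)] Let $\Psi$ be the restricted holonomy group of a connected neighbourhood of $H\cdot o$ in $M_{\rm pr}/H$. Then each $\Phi$-orbit is contained in a $\Psi$-orbit.
\end{enumerate}
For (O2), note that the Lie algebra of $\Psi$ contains the curvature endomorphisms of the quotient. So a vector $v$ normal to $\Psi u$ at $u$ spans a flat plane with $u$, or is a multiple of $u$. Now apply Lemma~\ref{l:compare}.

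\begin{proof}[End of the proof of Theorem~\ref{B}, and proof of Corollary~\ref{C}]
In case (1) the orbit space is flat of dimension at least two. In case (2) it is locally irreducible with positive Ricci curvature, and its holonomy group is not transitive on the sphere. In case (3), it has positive Ricci curvature on an open dense set by (O1). By (O2), each of its nonempty connected open subsets then has transitive restricted holonomy, and so is not a product. Hence the three cases exclude each other, and each of (a), (b), (c) holds exactly in case (1). The statement on holonomy follows as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Decompose the action into indecomposable ones. Let $M_0$ be the product of the factors on which the action has cohomogeneity at most one or is orbit equivalent to a Hermann action. Apply Corollary~\ref{C} to the remaining factors.
\end{proof}

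\section{Examples}

\begin{example}
The bound $r\ge2$ in Theorem~\ref{A} cannot be lowered. In a round sphere we have $\Phi=\SO(\nu)$, so every homogeneous submanifold of positive codimension has normal rank one. In particular, every action on a sphere of cohomogeneity at least two belongs to case (3) of Theorem~\ref{B}.
\end{example}

\begin{example}
The open set in Corollary~\ref{C}(b) cannot be replaced by a point. Let $M$ be the Grassmannian of oriented $3$-planes in $\R^3\oplus\R^3$. Let $L=\SO(3)\times\SO(3)$, and let $H$ be its first factor. Consider the geodesic
\[
\gamma(t)=\{(v\cos t,\,v\sin t)\mid v\in\R^3\}.
\]
It starts at a fixed point of $L$, so it is normal to the $L$-orbits. For $0<t<\pi/2$, the group $H$ acts simply transitively on $L\cdot\gamma(t)$, which is thus a principal $H$-orbit. The isotropy algebra of $L$ at $\gamma(t)$ annihilates $\dot\gamma(t)$ and contains $[\nu,\nu]$. Hence $[\dot\gamma(t),\nu]=0$, and the Ricci tensor of $M_{\rm pr}/H$ is degenerate at this orbit.

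The $H$-action is indecomposable. It is not hyperpolar, since its cohomogeneity is six and $M$ has rank three. So a group which has a principal orbit of normal rank at least two need not be orbit equivalent to the symmetric subgroup given by Theorem~\ref{A}.
\end{example}

\section{Open Questions}

Our proofs use the group action in an essential way. We do not know whether Theorem~\ref{B} extends to singular Riemannian foliations; such an extension would contain Christ's homogeneity theorem \cite{christ}. We also have not determined which holonomy groups occur in case (3). Is the restricted holonomy group of the orbit space of an indecomposable action always the full special orthogonal group, unless that space is locally symmetric?

\end{document}
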